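\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\boldsymbol{\mu}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\den}{den}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Spherical triangles with rational sides and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the triangles on the unit sphere whose sides and area are rational multiples of $\pi$, settling a problem that goes back to Little and Coxeter in the early 1980s: there is one one-parameter family, and there are $8$ sporadic triangles. More generally, we find all solutions of $\tan^2x_0=\tan x_1\tan x_2\tan x_3\tan x_4$ in rational multiples of $\pi$. This proves two conjectures of Wang and answers a question of Huang, Lal\'in, and Mila. The proof uses the method of Kedlaya, Kolpakov, Poonen, and Rubinstein, in which an equation in roots of unity is solved first modulo $2$.
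\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational spherical triangles}

By a \emph{triangle} we mean a nondegenerate convex triangle on the unit sphere, so that its sides lie in $(0,\pi)$ and its area lies in $(0,2\pi)$. Say that a triangle is \emph{rational} if its sides and its area all belong to $\Q\pi$. Our first theorem lists the rational triangles.

\begin{example}\label{E:birect}
For $c\in\Q\pi\cap(0,\pi)$, the triangle with sides $\pi/2,\pi/2,c$ has angles $\pi/2,\pi/2,c$ and area $c$, so it is rational.
\end{example}

\begin{theorem}\label{T:triangles}
The rational triangles are those of Example~\ref{E:birect} and the $8$ sporadic triangles in Table~\ref{Tab:triangles}.
\end{theorem}

\begin{corollary}\label{C:angles}
The only triangles whose sides and angles all belong to $\Q\pi$ are those of Example~\ref{E:birect}.
\end{corollary}

\begin{remark}
In 1981, Little noticed that the triangle with sides $2\pi/5$, $\pi/2$, $2\pi/3$ has area $\pi/2$, and asked whether there are other scalene rational triangles. Coxeter then found the rest of Table~\ref{Tab:triangles}; see \cite[\S1.5]{Wang} for this history. That the list is complete is \cite[Conjecture~1.6]{Wang}, proved there when the sides and the area all have the same prime denominator. Corollary~\ref{C:angles} answers a question raised in \cite[\S8]{HLM}.
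\end{remark}

\subsection{The tangent equation}

L'Huilier's formula for the area of a triangle is an instance of the equation
\begin{equation}\label{E:main}
\tan^2x_0=\tan x_1\,\tan x_2\,\tan x_3\,\tan x_4,
\end{equation}
in which $x_4=x_1+x_2+x_3$. Our second theorem solves \eqref{E:main} without this linear constraint.

\begin{example}\label{E:attached}
Suppose that $u_1,\dots,u_4\in(0,\pi/2)$ satisfy $\prod\tan u_j=1$. Then $(\pi/4;u_1,\dots,u_4)$ solves \eqref{E:main}. So does the tuple obtained by replacing one $u_j$ by $\pi/2-u_j$ and taking $x_0=\pi/2-u_j$. Call these the five solutions \emph{attached} to $(u_1,\dots,u_4)$.
\end{example}

The \emph{complement} of a tuple is obtained by applying $x\mapsto\pi/2-x$ to every entry.

\begin{theorem}\label{T:main}
Up to permuting $x_1,\dots,x_4$ and taking complements, the solutions $(x_0;x_1,\dots,x_4)$ of \eqref{E:main} in $\Q\pi\cap(0,\pi/2)$ are the following, where $s,t\in\Q\pi\cap(0,\pi/2)$:
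\begin{enumerate}[\upshape (a)]
\item $(s;\,s,\,s,\,t,\,\frac\pi2-t)$, \ $(\frac\pi4;\,s,\,\frac\pi2-s,\,t,\,\frac\pi2-t)$, \ and \ $(\frac\pi8;\,\frac\pi{24},\,\frac{7\pi}{24},\,t,\,\frac\pi2-t)$;
\item the solutions attached to $(s,\,\frac\pi3-s,\,\frac\pi3+s,\,\frac\pi2-3s)$, for $s<\pi/6$;
\item the $45$ solutions attached to the $9$ quadruples in Table~\ref{Tab:balanced};
\item the $16$ solutions in Table~\ref{Tab:nonsplit}.
\end{enumerate}
\end{theorem}

\begin{remark}
These solutions were found by Wang, and the assertion that there are no others is \cite[Conjecture~3.2]{Wang}. Parts (a) and (b) give his families, and parts (c) and (d) give his $61\cdot48=2928$ sporadic solutions. (In comparing with the table in \cite[\S4]{Wang}, read $7/24$ for $7/72$ in the first entry with denominator $72$, and $23/84$ for $23/12$.) Using Conrad's basis for cyclotomic numbers, Wang proved cases in which the denominators are tightly constrained. One such case is that they all lie in $\{n,2n,4n\}$ for an odd prime $n$. Another is that they all equal $4n$, with $n$ squarefree and without prime factors up to $11$. Theorem~\ref{T:main} imposes no condition on the denominators.
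\end{remark}

\subsection{Strategy of proof}

Clearing denominators turns \eqref{E:main} into an equation with $24$ monomials in $5$ roots of unity. That is twice as many terms as the classification of vanishing sums in \cite{PR} covers. We take from Kedlaya, Kolpakov, Poonen, and Rubinstein \cite{KKPR}, who built on \cite{DZ}, the idea of working first in $\Z[\mm]/(2)$, where $\mm$ is the group of all roots of unity.
\begin{enumerate}[\upshape 1.]
\item The equation has the form $wE=2O$, where $w=2\cos2x_0$ and $E$ is a sum of $8$ monomials. Modulo $2$ it becomes $wE\equiv0$.
\item Unless the denominator of $x_0$ is a power of $2$, we may cancel $w$. The solutions of $E\equiv0$ can be listed.
\item We substitute each of them into \eqref{E:main}.
\item If $w$ cannot be cancelled, then $E$ is still nilpotent: $E^2\equiv0$. Squaring is additive modulo $2$, so the same list applies to $(2x_1,\dots,2x_4)$.
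\end{enumerate}
For triangles, the reduction modulo $2$ factors completely, and the argument is short enough to give separately in Section~\ref{S:triangles}. No computer search is used. A few dozen candidates are tested by evaluating tangents to low precision, and the survivors are verified exactly.

\begin{remark}
The auxiliary tools are familiar. Multiplicative equations in sines of rational angles were studied in \cite{Myerson} and, with $p$-adic valuations, in \cite{GG}. The automorphism $\zeta\mapsto-\zeta$ in Lemma~\ref{L:level} is used in the same way in \cite{BS}. Proposition~\ref{P:balanced} is equivalent to W{\l}odarski's theorem on four cosines \cite{Wlodarski}; we derive it in the form that we need.
\end{remark}

\section{Cosines and tangents of rational angles}

For $x\in\Q\pi$, let $\den x$ be the denominator of $x/\pi$, which is the order of $e^{2ix}$. If $\den x=2^km$ with $m$ odd, call $k$ the \emph{level} and $m$ the \emph{odd part} of $x$. Let $\zeta_n=e^{2\pi i/n}$ and $\calC=\{2\cos\theta:\theta\in\Q\pi\}$. Let $v$ be any valuation on $\overline\Q$ with $v(2)=1$. The letters $\mu$ and $\varphi$ denote the functions of M\"obius and Euler.

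\begin{lemma}\label{L:cos}
Let $\theta\in\Q\pi$.
\begin{enumerate}[\upshape (a)]
\item If $\den\theta=2^k$ with $k\ge2$, then $v(2\cos\theta)=2^{1-k}$. If $\den\theta$ is not a power of $2$, then $v(2\cos\theta)=0$. In the remaining cases $2\cos\theta\in\{0,\pm2\}$.
\item If $c,c'\in\calC$ and $0<v(c)=v(c')<\infty$, then $v(c-c')>v(c)$ and $v(c^2+c'^2)>2v(c)$.
\item If $e^{i\theta}$ has order $2$, $3$, or $5$, then the mean of the Galois conjugates of $\cos\theta$ is $-1$, $-1/2$, or $-1/4$, respectively. Otherwise the mean exceeds $-1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\mm\setminus\{1\}$, the number $v(1-z)$ is $2^{1-k}$ if $z$ has order $2^k$, and is $0$ otherwise. Taking $z=-e^{2i\theta}$ gives (a). In (b), both numbers lie in some $\Q(\zeta_{2^k})$, where the residue field of $v$ is $\F_2$. The mean in (c) is $\mu(d)/\varphi(d)$, where $d$ is the order of $e^{i\theta}$.
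\end{proof}

In particular, elements of $\calC\setminus\{0,\pm2\}$ have valuation at most $1/2$. Those of valuation $1/2$ are $\pm\sqrt2$, and those of valuation $1/4$ are $\pm2\cos(\pi/8)$ and $\pm2\cos(3\pi/8)$.

Call $x\in\Q\pi$ \emph{regular} if $x\notin\frac\pi2\Z$, and then put $\ell(x)=\log|\tan x|$. We have $\ell(-x)=\ell(x)$ and $\ell(x+\pi/2)=-\ell(x)$. If $d$ is odd and $dx$ is regular, then factoring $1\pm z^d$ with $z=e^{2ix}$ gives
\begin{equation}\label{E:dist}
\sum_{r=0}^{d-1}\ell\Bigl(x+\frac{r\pi}d\Bigr)=\ell(dx).
\end{equation}
Since $\tan x=i(1-z)/(1+z)$, an integer linear relation among values of $\ell$ survives when all the angles are multiplied by an odd integer prime to their denominators. So does \eqref{E:main}. We call this operation \emph{conjugation}.

\section{The triangles}\label{S:triangles}

The following equation governs triangles with a side $\pi/2$. It will appear again in Section~\ref{S:nilpotent}.

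\begin{proposition}\label{P:cubic}
Let $P,Q,W\in\calC\setminus\{0,\pm2\}$ with $P,Q>0$. Then
\begin{equation}\label{E:cubic}
WPQ=\sqrt2\,(P^2+Q^2-2)
\end{equation}
if and only if, after possibly exchanging $P$ and $Q$, either $P=\sqrt2$ and $W=Q$, or $(P,Q,W)=(2\cos\alpha,2\cos\beta,2\cos\gamma)$ with $(\alpha,\beta,\gamma)$ among
\[
(\tfrac\pi8,\tfrac\pi3,\tfrac\pi8),\quad
(\tfrac{3\pi}8,\tfrac\pi3,\tfrac{5\pi}8),\quad
(\tfrac\pi5,\tfrac\pi3,\tfrac\pi4),\quad
(\tfrac{2\pi}5,\tfrac\pi3,\tfrac{3\pi}4),\quad
(\tfrac\pi5,\tfrac{2\pi}5,\tfrac\pi4).
\]
\end{proposition}

\begin{proof}
Substitution shows that these are solutions. Conversely, since $P$ and $Q$ determine $W$, it suffices to find $\{P,Q\}$. Let $p=v(P)$ and $q=v(Q)$. We may assume that neither $P$ nor $Q$ is $\sqrt2$, and that $q\le p\le1/4$. We have
\[
v(W)+p+q=\tfrac12+v(P^2+Q^2-2).
\]
If $p=q>0$, then Lemma~\ref{L:cos}(b) gives $v(W)>1/2$, which is impossible.

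If $p>q$, then $v(W)=\frac12-(p-q)\in[\frac14,\frac12)$. Hence $v(W)=p=1/4$ and $q=0$. An automorphism taking $P$ to $2\cos(\pi/8)$ takes $Q$ to a real root of $T^2-uT+\sqrt2$ for some $u\in\{\pm1,\pm(1+\sqrt2)\}$. The only such roots are $\pm1$ and $\pm\sqrt2$. Thus $Q=1$, and we obtain the first two triples.

If $p=q=0$, then $W=\pm\sqrt2$. After changing the sign of $Q$ if necessary,
\begin{equation}\label{E:conic}
P^2-PQ+Q^2=2.
\end{equation}
Let $\tau=(1+\sqrt5)/2$. We must show that $|P|$ and $|Q|$ are two different members of $\{1,\tau,\tau^{-1}\}$. Writing $P=2\cos\alpha$ and $Q=2\cos\beta$ turns \eqref{E:conic} into
\[
\cos2\alpha+\cos2\beta+\cos(\pi+\alpha+\beta)+\cos(\pi+\alpha-\beta)=-1.
\]
By Lemma~\ref{L:cos}(c) and symmetry, we may assume that $e^{2i\alpha}$ or $-e^{i(\alpha+\beta)}$ has order $2$, $3$, or $5$.

In the first case, since $P\neq0$, we may assume after conjugating and negating $(P,Q)$ that $P=1$ or $P=\tau$. Then \eqref{E:conic} gives $Q\in\{\tau,-\tau^{-1}\}$ or $Q\in\{1,\tau^{-1}\}$, respectively.

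In the second case, put $b=2\cos(\alpha+\beta)$ and $c=2\cos(\alpha-\beta)$, so that $b\in\{2,1,\tau,-\tau^{-1}\}$. We have
\begin{equation}\label{E:bc}
PQ=b+c,\qquad P^2+Q^2=4+bc,
\end{equation}
so \eqref{E:conic} says that $(1-b)(1-c)=-1$. Thus $b\ne1$. If $b=2$, then $c=0$ and $P^2=2$, which was excluded. Otherwise $\{b,c\}=\{\tau,-\tau^{-1}\}$, and \eqref{E:bc} gives $\{|P|,|Q|\}=\{\tau,\tau^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:triangles}]
The area $\Delta$ of a triangle with sides $a,b,c$ is given by Euler's formula \cite[Chapter~VIII]{Todhunter}:
\[
\cos\frac\Delta2=\frac{1+\cos a+\cos b+\cos c}{4\cos(a/2)\cos(b/2)\cos(c/2)}.
\]
Let $X,Y,Z,W$ be twice the cosines of $a/2,b/2,c/2,\Delta/2$. Then $0<X,Y,Z<2$ and $|W|<2$, and
\begin{equation}\label{E:euler}
WXYZ=2(X^2+Y^2+Z^2-4).
\end{equation}
Suppose that the triangle is rational.

If $W=0$, then $\cos a+\cos b+\cos c=-1$. By Lemma~\ref{L:cos}(c), some side, say $a$, is $2\pi/3$. Then $\cos b+\cos c=-1/2$, so by the same lemma we may assume that $b\in\{2\pi/3,2\pi/5,4\pi/5\}$. This gives the last two triangles of Table~\ref{Tab:triangles}.

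If $W\ne0$ and $X=\sqrt2$, then \eqref{E:euler} is \eqref{E:cubic} with $(P,Q)=(Y,Z)$. Proposition~\ref{P:cubic} gives Example~\ref{E:birect} and the first five triangles of the table.

Otherwise we may assume that $v(W)\le1/2$ and $1/4\ge v(X)\ge v(Y)\ge v(Z)$. The left side of \eqref{E:euler} has valuation at most $1+v(Z)$, and the right side has valuation at least $1+2v(Z)$. Hence $v(Z)=0$, $v(X)=v(Y)=1/4$, and $W=\pm\sqrt2$. If $X=Y$, then a conjugate of $Z$ is a root of $T^2\pm(1+\sqrt2)T+2\sqrt2$, which has no real roots. Thus $\{a,b\}=\{\pi/4,3\pi/4\}$, and \eqref{E:euler} gives $Z=W/\sqrt2=1$. This is the sixth triangle.

Conversely, each entry of the table satisfies \eqref{E:euler}, the strict triangle inequalities, and $a+b+c<2\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:angles}]
The area is the angle sum minus $\pi$, so such a triangle is rational. By the law of cosines, the triangles of Table~\ref{Tab:triangles} have, in order, an angle with cosine
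\[
\frac1{\sqrt3},\quad -\frac1{\sqrt3},\quad \frac{\cot(2\pi/5)}{\sqrt3},\quad \frac{\cot(4\pi/5)}{\sqrt3},\quad \frac1{\sqrt5},\quad \frac1{\sqrt3},\quad -\frac13,\quad -\frac1{\sqrt5}.
\]
In no case is twice this number an algebraic integer. (In the third and fourth cases, the square of twice the number has norm $16/45$.)
\end{proof}

\section{The polynomial form of the tangent equation}

From now on, a \emph{solution} is a tuple $(x_0;x)=(x_0;x_1,\dots,x_4)$ of regular angles satisfying \eqref{E:main}. Two solutions are \emph{equivalent} if they differ by a sequence of the following operations:
\begin{itemize}
\item permuting $x_1,\dots,x_4$, or negating an even number of them;
\item negating $x_0$, or adding a multiple of $\pi$ to an entry;
\item adding $\pi/2$ to all five entries.
\end{itemize}
Each class has a representative with entries in $(0,\pi/2)$, unique up to permutation and complement. Write $\ell_j=\ell(x_j)$. For any solution, the six numbers
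\begin{equation}\label{E:six}
-\ell_0,\ -\ell_0,\ \ell_1,\ \ell_2,\ \ell_3,\ \ell_4
\end{equation}
sum to $0$.

\begin{definition}
A solution is \emph{split} if two of the numbers \eqref{E:six} sum to $0$. A quadruple $u$ of regular angles is \emph{balanced} if $\sum\ell(u_j)=0$, and \emph{trivial} if in addition two of the $\ell(u_j)$ sum to $0$.
\end{definition}

Being split is preserved by equivalence and conjugation. Put $w=2\cos2x_0$ and
\[
A=2\cos(x_1+x_2),\quad B=2\cos(x_1-x_2),\quad C=2\cos(x_3+x_4),\quad D=2\cos(x_3-x_4).
\]
Let $E=E(x)=AC+BD$ and $O=AD+BC$. We have $B+A=4\cos x_1\cos x_2$ and $B-A=4\sin x_1\sin x_2$, and similarly for $D\pm C$. Hence $E+O=\prod_{j=1}^42\cos x_j$ and $E-O=\prod_{j=1}^42\sin x_j$. In particular, for regular angles, $E=0$ if and only if $\prod_{j=1}^4\tan x_j=-1$. Since $\tan^2x_0=(2-w)/(2+w)$, equation \eqref{E:main} is equivalent to
\begin{equation}\label{E:poly}
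w(AC+BD)=2(AD+BC).
\end{equation}
Adding $2E$ to both sides gives
\begin{equation}\label{E:product}
(2\cos x_0)^2\,E=2\prod_{j=1}^42\cos x_j.
\end{equation}
Finally,
\begin{equation}\label{E:H}
E(x)=\sum_{j=1}^42\cos y_j,\qquad\text{where}\quad y=Hx,\quad
H=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\quad H^2=4.
\end{equation}

\section{Solutions modulo 2}

A \emph{relation} is a finite subset of $\mm/\{\pm1\}$ whose sum in $\Z[\mm]/(2)$ is $0$. A nonempty relation is \emph{indecomposable} if it contains no smaller nonempty relation. There are no relations with one or two elements. By \cite[Theorem~6.7]{KKPR}, the indecomposable relations with $3$ to $12$ elements are the reductions of the minimal vanishing sums in \cite[Table~3.1]{PR}. We need the following part of this result. Up to multiplication by a root of unity, the only relation with $3$ elements is $\{1,\zeta_3,\zeta_3^2\}$, there is none with $4$ elements, and the indecomposable ones with $6$ or $8$ elements are
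\begin{equation}\label{E:relations}
\begin{gathered}
\{\zeta_3^{\pm1},\zeta_5^{\pm1},\zeta_5^{\pm2}\},\qquad
\{\zeta_3^{\pm1},\zeta_7^{\pm1},\zeta_7^{\pm2},\zeta_7^{\pm3}\},\\
\{\zeta_3^{\pm1},\ \zeta_3^{\pm1}\zeta_5^{b},\ \zeta_3^{\pm1}\zeta_5^{-b},\ \zeta_5^{\pm2b}\}\quad(b=1,2).
\end{gathered}
\end{equation}

\begin{lemma}\label{L:four}
Let $y\in(\Q\pi)^4$ satisfy $\sum2\cos y_j\in2\Z[\mm]$, and suppose that $y_i\not\equiv\pm y_j\pmod\pi$ for $i\ne j$. After permuting the entries, negating some of them, and possibly adding $\pi/2$ to all of them, $y$ is congruent modulo $\pi$ to one of
\[
(\theta,\theta+\tfrac{2\pi}3,\theta-\tfrac{2\pi}3,\eta),\quad
(\tfrac{2\pi}5,\tfrac{4\pi}5,\tfrac\pi3,\eta),\quad
a\cdot(\tfrac{2\pi}3,\tfrac{14\pi}{15},\tfrac{4\pi}{15},\tfrac\pi5),\quad
(\tfrac{2\pi}7,\tfrac{4\pi}7,\tfrac{6\pi}7,\tfrac\pi3),
\]
where $\theta\in\Q\pi$, $\eta\in\{0,\pi/2\}$, and $a\in\{1,7\}$.
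\end{lemma}

\begin{proof}
At most two $y_j$ lie in $\frac\pi2\Z$, and these contribute $0$ modulo $2$. For the others, the classes of $e^{\pm iy_j}$ are distinct and form a relation $S$ with $4$, $6$, or $8$ elements. Inversion acts on $S$ without fixed points.

Suppose that $S$ contains a coset $T$ of $\langle\zeta_3\rangle$. Since $|T|$ is odd, $T^{-1}\ne T$. What remains after removing $T$ and $T^{-1}$ is a relation with at most two elements, so it is empty. This gives the first form.

Otherwise $S$ contains no nonempty relation with at most $4$ elements, so it is indecomposable. Thus $S=\lambda S_0$ for some $S_0$ in \eqref{E:relations}. Both $S$ and $S_0$ are stable under inversion, so $\lambda^2S_0=S_0$. Hence $\lambda^2$ has odd order in $\mm/\{\pm1\}$. If it were nontrivial, then $S_0$ would be a union of an even number of cosets of $\langle\lambda^2\rangle$, each a relation. So $\lambda\in\{1,i\}$, which gives the other forms.
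\end{proof}

\begin{remark}
The simultaneous shift by $\pi/2$ is needed, because $\lambda=i$ does occur. It is missing from the statement of \cite[Theorem~6.10]{KKPR}, so we do not use that statement.
\end{remark}

\begin{definition}
Two elements of $(\Q\pi)^4$ are \emph{similar} if they differ by permutations, conjugations, negations of individual entries, and translations of individual entries by multiples of $\pi/2$.
\end{definition}

\begin{proposition}\label{P:mod2}
Let $x\in(\Q\pi)^4$ satisfy $E(x)\in2\Z[\mm]$. Then one of the following holds:
\begin{enumerate}[\upshape (i)]
\item $x_i\pm x_j\in\frac\pi2\Z$ for some $i\ne j$ and some sign;
\item $x$ is similar to $(s,\,s+\frac\pi3,\,s-\frac\pi3,\,3s+\frac\pi2)$ for some $s$;
\item $x$ is similar to a quadruple in Table~\ref{Tab:balanced};
\item $x$ is similar to $\frac\pi{60}(1,7,11,13)$, $\frac\pi{15}(3,4,5,7)$, or $\frac\pi{21}(1,4,5,7)$.
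\end{enumerate}
\end{proposition}

\begin{proof}
Let $y=Hx$. The orthogonal matrix $H/2$ permutes the roots $\pm e_i\pm e_j$ of $D_4$. So if (i) fails, then Lemma~\ref{L:four} applies to $y$. For the same reason, permuting the $y_j$ or negating an even number of them replaces $x$ by a similar quadruple. So does translating $y$ by an element of $\frac\pi2H\Z^4$, a lattice that contains $\frac\pi2(1,1,1,1)$ and all $\pi(e_i\pm e_j)$.

Conjugation reduces the case $a=7$ of Lemma~\ref{L:four} to $a=1$. We may also assume that the number of negations in that lemma is even. Indeed, $-\eta\equiv\eta\pmod\pi$, while multiplication by $11$ on the third form, and by $29$ on the fourth, acts modulo $\pi$ as a permutation followed by one negation.

We may therefore assume that $y_1,y_2,y_3$ are exactly as displayed in the lemma, and that $y_4$ is as displayed or larger by $\pi$. For the first form, put $s=(\theta-y_4)/4$. Then $x=Hy/4=(3s+y_4,\,s+\frac\pi3,\,s-\frac\pi3,\,-s)$, so (ii) holds. The other forms give the following.
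\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
(y_1,y_2,y_3)/\pi&y_4/\pi&x/\pi&\text{similar to $\pi$ times}&\text{case}\\\hline
(\frac25,\frac45,\frac13)&0&(23,13,-1,-11)/60&(1,7,11,13)/60&\text{(iv)}\\
&1&(19,-1,-8,2)/30&(1,7,11,13)/30&\text{(iii)}\\
&1/2&(61,11,-17,-7)/120&(7,11,17,59)/120&\text{(iii)}\\
&3/2&(91,-19,-47,23)/120&(19,23,29,47)/120&\text{(iii)}\\\hline
(\frac23,\frac{14}{15},\frac4{15})&1/5&(31,17,-3,-5)/60&(3,5,17,29)/60&\text{(iii)}\\
&6/5&(23,1,-9,5)/30&(3,4,5,7)/15&\text{(iv)}\\\hline
(\frac27,\frac47,\frac67)&1/3&(43,-7,5,-17)/84&(5,7,17,41)/84&\text{(iii)}\\
&4/3&(16,-7,-4,1)/21&(1,4,5,7)/21&\text{(iv)}
\end{array}
\]
This covers all cases.
\end{proof}

\begin{remark}\label{R:balanced}
The quadruple displayed in (ii) is balanced whenever it is regular, by \eqref{E:dist} with $d=3$. The quadruples in Table~\ref{Tab:balanced} are balanced too. For $N=30$, this follows from \eqref{E:dist} with $d=5$ and $x=\pi/30$. In the other four rows marked (iii) above, $\sum\cos y_j=0$, so $E(x)=0$; there the fourth column differs from the third only by order, signs, and integers. Multiplying by the units modulo $N$ shows that the entries of Table~\ref{Tab:balanced} with a given $N$ form one orbit under conjugation, up to order, signs, multiples of $\pi$, and complement.
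\end{remark}

\section{Products of four tangents}

We begin with the quadruples in case (iv).

\begin{lemma}\label{L:exceptional}
If $(x_0;x)$ is a solution and $x$ satisfies Proposition~\ref{P:mod2}\textup{(iv)}, then $(x_0;x)$ is equivalent to one of the three solutions with $N=60$ in Table~\ref{Tab:nonsplit}.
\end{lemma}

\begin{proof}
Suppose that $x$ is similar to $u=\frac\pi{15}(3,4,5,7)$ or $u=\frac\pi{21}(1,4,5,7)$. After conjugating the solution, we have $\prod\tan u_j=\pm\tan^2x_0\prod_{j\in J}\tan^2u_j$, where $J$ indexes the entries translated by an odd multiple of $\pi/2$. Hence all conjugates of $\prod\tan u_j$ have the same sign. But $\prod\tan u_j>0$, while its conjugate $\prod\tan2u_j$ is negative.

So $x$ is similar to $\frac\pi{60}(1,7,11,13)$. These four angles and their complements are all the angles in $(0,\pi/2)$ with denominator $60$. Up to equivalence, we may therefore assume that $x_1=3^\circ$, $x_2\in\{21^\circ,69^\circ\}$, $x_3\in\{33^\circ,57^\circ\}$, $x_4\in\{39^\circ,51^\circ\}$, and $0<x_0<90^\circ$. Since $\cos2x_0\in\Q(\zeta_{60})$, the angle $x_0$ is a multiple of $3^\circ$. The eight choices of $(x_2,x_3,x_4)$, in lexicographic order, give
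\[
x_0\approx5.9^\circ,\ 7.2^\circ,\ 9.0^\circ,\ 11.1^\circ,\ 15.0^\circ,\ 18.3^\circ,\ 22.4^\circ,\ 27.0^\circ.
\]
Only the third, fifth, and eighth are possible, and these are the listed solutions.
\end{proof}

\begin{proposition}\label{P:balanced}
Up to permutation and complement, a nontrivial balanced quadruple with entries in $(0,\pi/2)$ either equals $(s,\frac\pi3-s,\frac\pi3+s,\frac\pi2-3s)$ with $0<s<\pi/6$, or appears in Table~\ref{Tab:balanced}.
\end{proposition}

\begin{proof}
Negate one entry to obtain a quadruple $x$ with $E(x)=0$, and apply Proposition~\ref{P:mod2}. Case (iv) is excluded by Lemma~\ref{L:exceptional}, applied to the original quadruple with $x_0=\pi/4$.

Suppose that (i) holds. Since $x$ is nontrivial, no $x_i\pm x_j$ is congruent to $\pi/2$ modulo $\pi$. So we may assume that $x_2=-x_1$. Then $2C=-BD$, with $B,C,D\ne0$ and $B\ne\pm2$. Also $D\ne\pm2$, since otherwise $2\ell_1+2\ell_3=0$. Lemma~\ref{L:cos}(a) now forces $|B|=|D|=\sqrt2$ and $|C|=1$. Thus $\den x_1=8$, while $x_3+x_4\equiv\pm\pi/3$ and $x_3-x_4\equiv\pm\pi/4\pmod\pi$. So $x$ is similar to $\frac\pi{24}(1,9,-7,3)$, and (ii) holds.

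We are left with (ii) and (iii). By Remark~\ref{R:balanced}, up to order, signs, and multiples of $\pi$, the quadruple $x$ comes from a balanced quadruple $u$ as in the statement by adding $\pi/2$ to the entries in some set $J$. (In case (ii), the substitutions $s\mapsto-s$ and $s\mapsto s+\pi/3$ move $s$ into $(0,\pi/6)$.) After taking complements, we may assume that $|J|\le2$. Since $x$ and $u$ are both balanced, $\sum_{j\in J}\ell_j=0$. Hence $|J|\ne2$. If $J=\{j\}$, then $u_j=\pi/4$, and adding $\pi/2$ merely negates it modulo $\pi$. So the original quadruple is $u$.
\end{proof}

\begin{corollary}\label{C:subsums}
In a nonsplit solution, no two, three, or four of the numbers \eqref{E:six} sum to $0$.
\end{corollary}

\begin{proof}
Only the case of three needs proof. Write the three numbers as $\ell(u_1),\ell(u_2),\ell(u_3)$ with $u_j\in(0,\pi/2)$. Then $(u_1,u_2,u_3,\pi/4)$ is balanced. The only quadruple listed in Proposition~\ref{P:balanced} with an entry $\pi/4$ is the one with $s=\pi/12$, and it is trivial. So $(u_1,u_2,u_3,\pi/4)$ is trivial, and two of the three numbers sum to $0$.
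\end{proof}

\begin{corollary}\label{C:split}
Every split solution is equivalent to one in Theorem~\ref{T:main}\textup{(a)--(c)}.
\end{corollary}

\begin{proof}
Take all entries in $(0,\pi/2)$. If $x_0=\pi/4$, or if $x_0=x_j$ for some $j\ge1$, then the solution is attached to a balanced quadruple. Trivial quadruples give the first two families in (a), and the others give (b) and (c).

Otherwise we may assume that $x_3+x_4=\pi/2$. Then $(\frac\pi2-x_0,\frac\pi2-x_0,x_1,x_2)$ is balanced. If it is trivial, we again obtain one of the first two families. The only nontrivial quadruples in Proposition~\ref{P:balanced} with a repeated entry have $s=\pi/24$ or $s=\pi/8$. They give the third family in (a) and its complement.
\end{proof}

\begin{lemma}\label{L:level}
In a nonsplit solution, suppose that the largest level $K$ of any entry is at least $3$. Then $x_0$ and at least three of $x_1,\dots,x_4$ have level $K$.
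\end{lemma}

\begin{proof}
Let $N$ be the least common multiple of the denominators. Modulo $\pi$, conjugation by $1+N/2$ adds $\pi/2$ to the entries of level $K$ and fixes the others. So the numbers in \eqref{E:six} that come from entries of level $K$ sum to $0$. They are nonzero, so by Corollary~\ref{C:subsums} there are at least five of them.
\end{proof}

\section{From solutions modulo 2 to exact solutions}

\begin{lemma}\label{L:pair}
If a solution has $x_i\pm x_j\in\frac\pi2\Z$ for some $1\le i<j\le4$, then it is split.
\end{lemma}

\begin{proof}
Suppose that it is not split. Then no $x_i\pm x_j$ is congruent to $\pi/2$ modulo $\pi$, so we may assume that $x_2=-x_1$. Thus $A=2$ and $B=2\cos2x_1$. The numbers $w,B,C,D$ are nonzero, and $w,B\ne\pm2$. Also $D\ne\pm2$, since \eqref{E:main} forces $\tan x_3\tan x_4<0$. Equation \eqref{E:poly} becomes
\begin{equation}\label{E:pair}
2C(w-B)=D(4-wB).
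\end{equation}
Write $\{w,B\}=\{u,u'\}$ with $v(u)\ge v(u')$. Then
\[
1+v(C)+v(u-u')=v(D)+v(u)+v(u').
\]
Since $v(D),v(u)\le1/2$, we get $v(D)=v(u)=1/2$ and $v(u-u')=v(u')$. By Lemma~\ref{L:cos}(b), $v(u')\le1/4$. Substituting $D=\pm u$ and $u^2=2$ into \eqref{E:pair} gives
\[
(C'-1)(u-u')=u
\]
for some $C'=\pm C$. Hence $v(C'-1)=\frac12-v(u')\in[\frac14,\frac12]$.

Write $C'=2\cos\psi$, so that $C'-1=2\cos(\frac\psi2+\frac\pi3)\cdot2\cos(\frac\psi2-\frac\pi3)$. At most one of the two factors has positive valuation. If that valuation is $1/4$, then $\den\psi=12$, so $\Q(C')=\Q(\sqrt2,\sqrt3)$. But then $v(u')=1/4$, so $C'\in\Q(u,u')\subset\Q(\zeta_{16})$, a contradiction. So the valuation is $1/2$, and $C'=\pm\sqrt3$.

After conjugating, we may assume that $u=\sqrt2$ and $C'=\sqrt3$. Then $u'=2\cos(7\pi/12)$, so $\{\ell_0,\ell_1\}=\{\ell(\pi/8),\ell(7\pi/24)\}$. Moreover $x_3+x_4\equiv\pm\pi/6$ and $x_3-x_4\equiv\pm\pi/4\pmod\pi$, so
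\[
\{\ell_3,\ell_4\}=\{\epsilon\,\ell(7\pi/24),\ \epsilon\,\ell(11\pi/24)\}
\]
for some sign $\epsilon$. It is the sign of $\ell_3+\ell_4=2\ell_0-2\ell_1$. Thus $\epsilon\,\ell(7\pi/24)$ equals $\ell_0$ if $\epsilon=1$, and $-\ell_1$ if $\epsilon=-1$. In both cases the solution is split.
\end{proof}

\begin{proposition}\label{P:even}
A nonsplit solution with $E\in2\Z[\mm]$ is equivalent to one of the three solutions with $N=60$ in Table~\ref{Tab:nonsplit}.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:mod2}. Case (i) is excluded by Lemma~\ref{L:pair}. In cases (ii) and (iii), Remark~\ref{R:balanced} gives a relation $\sum_{j\in J}\ell_j=\sum_{j\notin J}\ell_j$ for some $J\subset\{1,2,3,4\}$ with $|J|\le2$. Then $\ell_0=\sum_{j\in J}\ell_j$, contrary to Corollary~\ref{C:subsums}. Case (iv) is Lemma~\ref{L:exceptional}.
\end{proof}

\section{The nilpotent case}\label{S:nilpotent}

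It remains to consider a nonsplit solution with $E\notin2\Z[\mm]$. Since $\Z[\mm]$ is integrally closed, we can choose $v$ with $v(E)<1$. By \eqref{E:product} and Lemma~\ref{L:cos}(a), we have $\den x_0=2^k$ for some $k$, and
\begin{equation}\label{E:small}
\sum_{j=1}^4v(2\cos x_j)<2^{2-k}.
\end{equation}
Here $k\ge3$, because $\ell_0\ne0$. So \eqref{E:product} also gives $v(E)\ge1/2$, for every $v$. By \eqref{E:H},
\[
E(2x)\equiv E(x)^2\equiv0\pmod{2\Z[\mm]}.
\]
Thus Proposition~\ref{P:mod2} applies to $2x$. The next two lemmas treat its cases.

\begin{lemma}\label{L:nil1}
If $2x$ satisfies \textup{(i)}, then the solution is equivalent to one marked $*$ in Table~\ref{Tab:nonsplit}.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:pair}, none of the numbers $2\cos(x_i\pm x_j)$ lies in $\{0,\pm2\}$. We may therefore assume that $x_1+x_2=\pi/4$, so $A=\sqrt2$. By regularity, $B\ne\pm A$, so $v(B)\le1/4$. From $v(E)\ge1/2$ we get $v(BD)\ge1/2$.

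If $v(D)<1/2$, then $v(B)=1/4$, so $\den x_1=\den x_2=16$. Then $k\ge4$ by Lemma~\ref{L:level}, contradicting \eqref{E:small}. Hence $D=\pm\sqrt2$, and we may assume that $x_3-x_4=\pi/4$. With $\alpha=x_1+x_4$ and $\beta=x_1-x_3$, we have
\[
x=\Bigl(\frac\pi8+\frac{\alpha+\beta}2,\ \ \frac\pi8-\frac{\alpha+\beta}2,\ \ \frac\pi8+\frac{\alpha-\beta}2,\ \ -\frac\pi8+\frac{\alpha-\beta}2\Bigr).
\]
Now $B=2\cos(\alpha+\beta)$ and $C=2\cos(\alpha-\beta)$. By \eqref{E:bc}, equation \eqref{E:poly} is exactly \eqref{E:cubic} for $(P,Q,W)=(2\cos\alpha,2\cos\beta,w)$.

Exchanging $\alpha$ and $\beta$ gives an equivalent solution. So does negating one of them, or adding $\pi$ to one of them while adding $\pi/2$ to $x_0$. Thus we may take $\alpha,\beta\in(0,\pi/2)$ and apply Proposition~\ref{P:cubic}. The case $\alpha=\pi/4$ is excluded, because it gives $x_1+x_3=\pi/2$. The five triples, with $x_0=\gamma/2$, give
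\begin{gather*}
\tfrac\pi{48}(3;17,-5,1,-11),\qquad\tfrac\pi{48}(15;23,-11,7,-5),\qquad\tfrac\pi{120}(15;47,-17,7,-23),\\
\tfrac\pi{120}(45;59,-29,19,-11),\qquad\tfrac\pi{40}(5;17,-7,1,-9).
\end{gather*}
These are equivalent to the marked entries.
\end{proof}

\begin{lemma}\label{L:nil2}
If $2x$ satisfies \textup{(ii)}, \textup{(iii)}, or \textup{(iv)}, then the solution is equivalent to an unmarked one with $N=72$ or $N=120$ in Table~\ref{Tab:nonsplit}.
\end{lemma}

\begin{proof}
In each of these cases, the entries of $2x$ either have the same level or all have level at most $1$. By Lemma~\ref{L:level}, every $x_j$ therefore has level $k$. Write $x_j=x_j'+x_j''$, where $\den x_j'=m_j$ is odd and $\den x_j''=2^k$. Up to order, $(m_1,\dots,m_4)$ is one of
\begin{gather*}
(m,m,3m,3m)\text{ with }3\nmid m,\qquad(m,3m,3m,3m)\text{ with }3\mid m\qquad\text{in case (ii)},\\
(15,15,15,15),\qquad(3,5,15,15),\qquad(3,21,21,21)\qquad\text{in cases (iii) and (iv)}.
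\end{gather*}
For the last two patterns, $2x$ has level at most $2$, so $k=3$. In the first pattern, $m\ne1$ by \eqref{E:small}.

Average the relation $2\ell_0=\sum\ell_j$ over the conjugations by integers congruent to $1$ modulo $2^k$. By \eqref{E:dist} and M\"obius inversion, the result is
\begin{equation}\label{E:average}
2\ell(x_0)=\sum_{j=1}^4\frac1{\varphi(m_j)}\sum_{d\mid m_j}\mu(m_j/d)\,\ell(dx_j'').
\end{equation}

We first bound $m$ and $k$. For this we may conjugate so that $x_0=\pi/2^k$. For odd $r$, we have $|\ell(r\pi/2^k)|\le|\ell(x_0)|$, with equality only if $r\equiv\pm1\pmod{2^{k-1}}$. Let $f(n)=2^{\omega(n)}/\varphi(n)$, where $\omega(n)$ counts the distinct primes dividing $n$. Then \eqref{E:average} gives
\[
\textstyle\sum_jf(m_j)\ge2.
\]
The inequality is strict if $k\ge4$, since some $m_j$ is divisible by $3$, and $r$ and $3r$ cannot both be $\pm1$ modulo $8$. For the first three patterns, the sum is $4f(m)$, $2f(m)$, and $2$. Thus $m=5$ in the first and $m=3$ in the second. In all three the sum is then exactly $2$, so $k=3$.

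So $k=3$ in every case. We return to the original solution and use equivalence to arrange that $x_0=\pi/8$ and $x_j=r_j\pi/(8m_j)$ with $0<r_j<4m_j$. Let $\chi(r)$ be $1$ for $r\equiv\pm1$ and $-1$ for $r\equiv\pm3\pmod8$. Since $\ell(r\pi/8)=\chi(r)\ell(\pi/8)$, equation \eqref{E:average} becomes
\[
2=\sum_{j=1}^4\frac{\chi(r_j)}{\varphi(m_j)}\prod_{p\mid m_j}\bigl(1-\chi(p)\bigr).
\]
The right side is $\pm1$ for the pattern $(3,21,21,21)$, and $\pm1\pm\frac12\pm\frac12\pm\frac12$ for $(3,5,15,15)$. So these do not occur. For the other three patterns it is $\sum\chi(r_j)f(m_j)$, so $r_j\equiv\pm1\pmod8$ for all $j$. We compare the remaining candidates with $2\ell(\pi/8)\approx-1.763$.

For the pattern $(3,9,9,9)$, the form of (ii) shows that the three numerators over $72$ are distinct modulo $9$, even up to sign. So one comes from each of $\{1,17\}$, $\{7,25\}$, $\{23,31\}$. In lexicographic order, the sums of the three values of $\ell$ are approximately
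\[
-3.835,\ \ -2.779,\ \ -2.028,\ \ -0.972,\ \ -0.791,\ \ 0.265,\ \ 1.016,\ \ 2.072.
\]
The fourth value is $\ell(\pi/24)\approx-2.028$ or $\ell(7\pi/24)\approx0.265$. This leaves the two entries with $N=72$.

For the other two patterns, the numerators over $120$ fall into the four classes $\{1,31\}$, $\{41,49\}$, $\{7,23\}$, $\{17,47\}$, according to their residues modulo $15$ up to sign. The first two classes are $\pm1$ modulo $5$, and the last two are $\pm2$. The numerators over $40$ fall into the classes $\{1,9\}$ and $\{7,17\}$ modulo $5$ up to sign. Here are approximate values of $\ell(r\pi/N)+\ell(r'\pi/N)$ for the relevant pairs $(r,r')$:
\[
\begin{array}{r|rr|rr|rr|rr}
N=120&(1,41)&-3.032&(1,49)&-2.426&(31,41)&0.663&(31,49)&1.269\\
N=120&(7,17)&-2.426&(7,47)&-0.647&(23,17)&-1.115&(23,47)&0.663\\
N=40&(1,7)&-3.032&(1,17)&-1.115&(9,7)&-0.647&(9,17)&1.269
\end{array}
\]
For the pattern $(15,15,15,15)$, inspection of (iii) and (iv) shows that all four classes occur. So we must add a value from the first row to one from the second, and only $(1,49,23,47)$ and $(31,41,7,17)$ survive.

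For the pattern $(5,5,15,15)$, the $x_j'$ are $\sigma$, $3\sigma$, $\sigma+\pi/3$, $\sigma-\pi/3$ up to signs and multiples of $\pi$, where $\den\sigma=5$. So we must add a value from the third row to one from the first two rows. The survivors pair $(9,17)$ with $(1,41)$, $(1,7)$ with $(31,49)$, $(1,17)$ with $(7,47)$, and $(9,7)$ with $(23,17)$.

These six are the unmarked entries with $N=120$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Corollary~\ref{C:split}, Proposition~\ref{P:even}, and Lemmas~\ref{L:nil1} and~\ref{L:nil2} show that every solution is listed.

Conversely, (b) and (c) are solutions by Remark~\ref{R:balanced}. The first two families in (a) are obvious, and the third follows from
\begin{equation}\label{E:24}
\ell(\pi/24)+\ell(7\pi/24)=2\ell(\pi/8),
\end{equation}
which is \eqref{E:dist} for $d=3$ and $x=\pi/24$. The marked entries of Table~\ref{Tab:nonsplit} are solutions by Proposition~\ref{P:cubic} and the proof of Lemma~\ref{L:nil1}. For the others, write $[r]=\ell(r\pi/N)$, so that $[N/2-r]=-[r]$, and use \eqref{E:dist} with $d=3$ or $d=5$.
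\begin{itemize}
\item Let $N=60$. Adding $[1]+[19]+[21]=[3]$ and $[7]+[13]+[27]=[21]$ gives the first entry. The second follows from $[1]+[11]+[13]+[23]+[25]=[5]$. The third is the conjugate of the first by $17$.
\item Let $N=72$. Substitute $[1]+[23]+[25]=[3]$ or $[7]+[17]+[31]=[21]$ into \eqref{E:24}.
\item Let $N=120$. The relation $[1]+[23]+[25]+[47]+[49]=[5]$ and \eqref{E:24} give $(15;1,23,47,49)$, whose conjugate by $7$ is $(15;7,17,31,41)$. Substituting $[1]+[41]=[3]+[21]$ into the entry with $N=40$ gives $(15;1,27,41,51)$. The last three entries are its conjugates by $7$, $17$, and $31$.\qedhere
\end{itemize}
\end{proof}

\section{Tables}

Table~\ref{Tab:triangles} is in units of $\pi$. Tables~\ref{Tab:balanced} and~\ref{Tab:nonsplit} are in units of $\pi/N$, and show one representative of each class under permutation and complement.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
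\begin{tabular}{c|cccccccc}
$a$&$1/4$&$1/2$&$2/5$&$1/2$&$2/5$&$1/4$&$1/2$&$2/5$\\
$b$&$1/2$&$2/3$&$1/2$&$2/3$&$1/2$&$2/3$&$2/3$&$2/3$\\
$c$&$2/3$&$3/4$&$2/3$&$4/5$&$4/5$&$3/4$&$2/3$&$4/5$\\\hline
area&$1/4$&$5/4$&$1/2$&$3/2$&$1/2$&$1/2$&$1$&$1$
\end{tabular}
\medskip
\caption{The $8$ sporadic rational triangles, one in each column.}
\label{Tab:triangles}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l}
$N$&$(u_1,u_2,u_3,u_4)$\\\hline
30&$(1,7,11,13)$\\
60&$(3,5,17,29)$, \ $(5,7,9,29)$, \ $(5,7,19,27)$, \ $(5,17,19,21)$\\
84&$(5,7,17,41)$, \ $(7,19,29,31)$\\
120&$(7,11,17,59)$, \ $(19,23,29,47)$
\end{tabular}
\medskip
\caption{The $9$ sporadic quadruples with $\prod\tan u_j=1$.}
\label{Tab:balanced}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l}
$N$&$(x_0;x_1,x_2,x_3,x_4)$\\\hline
40&$(5;1,7,9,17)^*$\\
48&$(3;1,5,11,17)^*$, \ $(9;1,13,17,19)^*$\\
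60&$(3;1,7,13,19)$, \ $(5;1,11,13,23)$, \ $(9;1,17,19,23)$\\
72&$(9;1,21,23,25)$, \ $(9;3,7,17,31)$\\
120&$(15;7,17,23,47)^*$, \ $(15;1,31,41,49)^*$, \ $(15;1,23,47,49)$, \ $(15;7,17,31,41)$,\\
&$(15;1,27,41,51)$, \ $(15;3,7,47,51)$, \ $(15;17,21,23,27)$, \ $(15;3,21,31,49)$
\end{tabular}
\medskip
\caption{The $16$ nonsplit solutions of \eqref{E:main}. Those marked $*$ come from Proposition~\ref{P:cubic}.}
\label{Tab:nonsplit}
\end{table}

\clearpage

\begin{thebibliography}{KKPR20}

\bibitem[BS02]{BS}
F. Beukers and C. J. Smyth, \emph{Cyclotomic points on curves}, Number theory for the millennium, I, A K Peters, 2002, 67--85.

\bibitem[DZ02]{DZ}
R. Dvornicich and U. Zannier, \emph{Sums of roots of unity vanishing modulo a prime}, Arch. Math. (Basel) \textbf{79} (2002), 104--108.

\bibitem[GG97]{GG}
R. J. Gardner and P. Gritzmann, \emph{Discrete tomography: determination of finite sets by X-rays}, Trans. Amer. Math. Soc. \textbf{349} (1997), 2271--2295.

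\bibitem[HLM21]{HLM}
T. Huang, M. Lal\'in, and O. Mila, \emph{Spherical Heron triangles and elliptic curves}, arXiv:2112.07058.

\bibitem[KKPR20]{KKPR}
K. S. Kedlaya, A. Kolpakov, B. Poonen, and M. Rubinstein, \emph{Space vectors forming rational angles}, arXiv:2011.14232, version of November 28, 2020.

\bibitem[Mye93]{Myerson}
G. Myerson, \emph{Rational products of sines of rational angles}, Aequationes Math. \textbf{45} (1993), 70--82.

\bibitem[PR98]{PR}
B. Poonen and M. Rubinstein, \emph{The number of intersection points made by the diagonals of a regular polygon}, SIAM J. Discrete Math. \textbf{11} (1998), 135--156.

\bibitem[Tod86]{Todhunter}
I. Todhunter, \emph{Spherical trigonometry}, 5th ed., Macmillan, London, 1886.

\bibitem[Wan23]{Wang}
H. Wang, \emph{Rational spherical triangles}, arXiv:2312.01633.

\bibitem[W{\l}o69]{Wlodarski}
L. W{\l}odarski, \emph{On the equation $\cos\alpha_1+\cos\alpha_2+\cos\alpha_3+\cos\alpha_4=0$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{12} (1969), 147--155.

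\end{thebibliography}

\end{document}
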